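\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\partial_{#1}}

\begin{document}

\title{Linearizability for evolution equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar evolution equations of any order $n\ge2$, in any number of space variables, are tested for linearizability by contact and point transformations. A necessary and sufficient condition is obtained which is checked by differentiating the right-hand side, with no differential equation to solve. In one space variable the linearizing transformation is found by quadratures, and sharp criteria in terms of symmetries and conservation laws are derived. In particular, an equation of odd order with $n+3$ conservation laws of order zero is linearizable, while $n+2$ do not suffice. An equation is shown to have infinitely many conservation laws of bounded order exactly when a differential substitution maps it into a linear equation.
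\end{abstract}

\section{Introduction}
Basarab-Horwath and G\"ung\"or \cite{BG} asked when an equation
\begin{equation}\label{third}
u_t=f(t,x,u,u_x,u_{xx})u_{xxx}+g(t,x,u,u_x,u_{xx})
\end{equation}
can be transformed to a linear one. They proved that this is so if it has a three-dimensional rank-one solvable algebra of point symmetries, or a four-dimensional abelian one. Using symmetries, and also conservation laws with characteristics depending on $u$, they singled out the linearizable family
\begin{equation}\label{family}
u_t=u_{xxx}+3fu_xu_{xx}+(f'+f^2)u_x^3+c(fu_x^2+u_{xx}),\qquad f=f(u).
\end{equation}
Here we answer the same question for the general equation
\begin{equation}\label{main}
u_t=F(t,x,u,\dots,u_\sigma,\dots),\qquad x\in\mathbb R^m,\quad |\sigma|\le n,
\end{equation}
of order $n\ge2$, where $u_\sigma$ denotes a derivative with respect to $x$.

The known general criteria depend on auxiliary differential equations. Kumei and Bluman \cite{KB} use an infinite family of symmetries, and Anco, Bluman and Wolf \cite{ABW} an infinite family of multipliers of a prescribed form. For polynomial equations the determining system can be analysed by differential elimination \cite{MRH}. For $m=1$, Magadeev \cite{Mag} showed that the contact symmetry algebra of a non-linearizable equation has dimension at most $n+5$. For $m=1$, $n=2$, three conservation laws force linearizability, by the work of Bryant and Griffiths \cite{BrG} and its extension \cite{PSam}. For higher $n$, normal forms of equations with one or two conservation laws of low order are given in \cite{PSer}.

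We prove three results which, to our knowledge, are new even for $n=3$.
\begin{enumerate}
\item Equation \eqref{main} is linearizable if and only if one explicit identity holds between the derivatives of $F$ (Theorems \ref{test} and \ref{explicit}).
\item For $m=1$ and odd $n$, a non-linearizable equation has at most $n+2$ independent conservation laws of order zero, and this number is attained (Theorem \ref{odd}).
\item For $m=1$, there are infinitely many independent conservation laws of bounded order if and only if a differential substitution maps the equation into a linear one (Theorem \ref{infinite}). Nothing is assumed about the form of the multipliers.
\end{enumerate}
We also extend the symmetry criteria of \cite{BG} to all orders, with sharp constants, and show that for even $n$ any $n+1$ conservation laws force linearizability. A classification of conservation laws of even order equations is mentioned in the introduction of \cite{PB}. We have not seen that work. It may contain the even order statement, for which we therefore claim no priority.

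Section \ref{prelim} describes how the second derivatives of $F$ behave under equivalence transformations. Section \ref{criteria} contains the test and the symmetry criteria, and Section \ref{laws} treats conservation laws. Examples follow the theorems which they illustrate.

\section{Equivalence transformations and linear equations}\label{prelim}
All functions are real analytic and all statements are local. We work on a connected open subset of a jet space and shrink it when necessary, so ``linearizable'' means linearizable near a generic point. Let $K$ be the field of quotients of differential functions. The total derivatives are $D_i$ and $D_t=\gen t+\sum (D^\sigma F)\gen{u_\sigma}$. In formulas for general $m$, repeated indices $i,j$ are summed from $1$ to $m$. Put
$$L=\sum F_{u_\sigma}D^\sigma,\qquad \Lambda=D_t-L,\qquad H(a,b)=\sum F_{u_\sigma u_\tau}D^\sigma a\,D^\tau b.$$
The equation is linear (possibly inhomogeneous) precisely when $H=0$.

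For an $s$-linear total differential operator $T$ define
$$\delta T(a_1,\dots,a_s)=LT(a_1,\dots,a_s)-\sum_l T(\dots,La_l,\dots)-(D_tT)(a_1,\dots,a_s),$$
where $D_t$ acts on the coefficients of $T$. The \emph{symbol} of $T$ is obtained by replacing $D^\sigma a_l$ with $\xi_l^\sigma$ and keeping the terms of highest total degree. If $\ell$ is the symbol of $L$, then $\delta$ multiplies symbols by
\begin{equation}\label{G}
G_s=\ell(\xi_1+\dots+\xi_s)-\ell(\xi_1)-\dots-\ell(\xi_s).
\end{equation}
These polynomials are familiar from normal form theory and from the symbolic method \cite{SW}. Since $G_s(\xi,\dots,\xi)=(s^n-s)\ell(\xi)$, \emph{the map $\delta$ is injective for $s\ge2$}.

Differential forms are taken modulo $dt$. Let $\theta=du-u_idx^i$ and $\theta_\sigma=D^\sigma\theta$, where total derivatives act as Lie derivatives. Forms built from the $\theta_\sigma$ alone are called \emph{vertical}. We have $d=d_V+dx^i\wedge D_i$ with $d_Vf=\sum f_{u_\sigma}\theta_\sigma$. The operator $d_V$ commutes with $D_i$ and $D_t$, and $\Lambda\theta=0$.

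Let $\mathcal B$ be the space of symmetric operators
\begin{equation}\label{B}
B(a,b)=p^{ij}D_ia\,D_jb+q^i(aD_ib+bD_ia)+rab,\qquad p^{ij}=p^{ji},
\end{equation}
with coefficients in $K$. Write $B(\theta,b)=\alpha^jD_jb+\beta b$. By Cartan's lemma, vertical one-forms $\alpha^j,\beta$ arise in this way if and only if
\begin{equation}\label{torsion}
\alpha^j\wedge\theta_j+\beta\wedge\theta=0.
\end{equation}
Set $\nabla=d_V+\alpha^j\wedge D_j+\beta\wedge{}$. From $d_V(Lb)=Ld_Vb+H(\theta,b)$ and $D_t\theta=L\theta$ we get
\begin{equation}\label{comm}
\Lambda\nabla b-\nabla\Lambda b=(H-\delta B)(\theta,b)
\end{equation}
for every function or vertical form $b$.

Given differential functions $X^1,\dots,X^m$ with $\det(D_jX^i)\neq0$, define
\begin{equation}\label{tilde}
D_j=(D_jX^i)\tilde D_i,\qquad \tilde D_t=D_t-(D_tX^i)\tilde D_i,\qquad \tilde d_Vf=df-(\tilde D_if)dX^i.
\end{equation}
The operators $\tilde D_i,\tilde D_t,\tilde d_V$ commute. The first two formulas also hold on vertical forms, because these vanish on the vectors $D_i$. The form $\tilde d_Vf$ is the unique vertical form congruent to $df$ modulo $dX^1,\dots,dX^m$. Hence, for $\lambda\ne0$, we have $\nabla b=\lambda^{-1}\tilde d_V(\lambda b)$ when $\alpha^j,\beta$ are the vertical forms determined by
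\begin{equation}\label{cong}
\alpha^j\equiv dx^j,\qquad \beta\equiv d\lambda/\lambda \pmod{dX^1,\dots,dX^m}.
\end{equation}
As $d\theta=dx^j\wedge\theta_j$, these congruences give
\begin{equation}\label{dtheta}
d(\lambda\theta)\equiv\lambda(\alpha^j\wedge\theta_j+\beta\wedge\theta)\pmod{dX^1,\dots,dX^m}.
\end{equation}

By a \emph{contact transformation} we mean a change of variables
\begin{equation}\label{contact}
\tilde x=X(t,x,u,u_x),\quad \tilde u=U(t,x,u,u_x),\qquad dU-P_idX^i=\lambda\theta,\quad\lambda\ne0,
\end{equation}
combined with a reparametrization of $t$. For $m=1$ no other contact transformations relate equations \eqref{main} \cite{Mag}. Reparametrizing $t$ does not affect linearity, so we keep $\tilde t=t$.

\begin{lemma}\label{law}
For a transformation \eqref{contact}, the forms \eqref{cong} define an operator $B\in\mathcal B$, and the transformed equation satisfies
$$\tilde H(\lambda a,\lambda b)=\lambda\,(H-\delta B)(a,b).$$
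\end{lemma}
\begin{proof}
Since $d(\lambda\theta)=dX^i\wedge dP_i$, formula \eqref{dtheta} gives \eqref{torsion}. The difference $\tilde\Lambda-\lambda\Lambda\lambda^{-1}$ contains no $D_t$ and annihilates $\tilde\theta=\lambda\theta$. It is therefore zero, because the forms $D^\sigma\tilde\theta$ are independent. Thus
$$\Lambda\nabla-\nabla\Lambda=\lambda^{-1}(\tilde\Lambda\tilde d_V-\tilde d_V\tilde\Lambda)\lambda .$$
Now apply \eqref{comm} to both sides, with $B=0$ on the right.
\end{proof}

The next lemma does not assume \eqref{torsion}.

\begin{lemma}\label{flat}
If $\alpha^j,\beta$ are vertical one-forms with $\nabla^2=0$, then \eqref{cong} holds for some differential functions $X^i$, $\lambda$ with $\lambda\det(D_jX^i)\ne0$.
\end{lemma}
\begin{proof}
Expanding, we find
\begin{equation}\label{curv}
\nabla^2b=(d_V\alpha^j+\alpha^i\wedge D_i\alpha^j)D_jb+(d_V\beta+\alpha^i\wedge D_i\beta)b.
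\end{equation}
With $\pi^j=dx^j-\alpha^j$, the vanishing of \eqref{curv} reads
\begin{equation}\label{frob}
d\pi^j=-\pi^i\wedge D_i\alpha^j,\qquad d\beta=\pi^i\wedge D_i\beta .
\end{equation}
These forms live on a finite jet space. The Frobenius theorem gives independent first integrals $X^i$ of the system $\pi^j=0$, and necessarily $dX^i=(D_jX^i)\pi^j$. On the level sets of $X$ the form $\beta$ is closed, which gives $\lambda$.
\end{proof}

When $m=1$ we write $D=D_x$, $u_i=D^iu$, $F_i=F_{u_i}$ and $F_{i,j}=F_{u_iu_j}$. We shall need the following standard fact.

\begin{lemma}\label{wronski}
Let $m=1$ and $P\in K[D]$. If solutions $h_1,\dots,h_N\in K$ of $D_th=Ph$ are linearly independent over $\mathbb R$, then they are independent over the functions of $t$, and their Wronskian with respect to $D$ is nonzero.
\end{lemma}
\begin{proof}
Take a shortest relation $\sum c_i(t)h_i=0$, with one coefficient equal to $1$. Applying $D_t-P$ gives the shorter relation $\sum\dot c_ih_i=0$. So all $c_i$ are constant, a contradiction. The kernel of $D$ consists of the functions of $t$, and the claim on the Wronskian follows.
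\end{proof}

\section{Linearization criteria}\label{criteria}

\subsection{A necessary and sufficient condition}

\begin{thm}\label{test}
Equation \eqref{main} is linearizable by a contact transformation if and only if
\begin{equation}\label{crit}
H=\delta B\quad\text{for some } B\in\mathcal B .
\end{equation}
The operator $B$ is unique. It is found, or shown not to exist, by at most three divisions of polynomials. The linearizing transformations are point transformations exactly when all $p^{ij}$ vanish.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{law}, and uniqueness from the injectivity of $\delta$.

Assume \eqref{crit}. By \eqref{comm}, $\Lambda$ commutes with $\nabla$, hence with $\nabla^2$. By \eqref{curv} we may write $\nabla^2b=T(\theta,\theta,b)$, where $T$ is a trilinear operator, skew in its first two arguments. Since $D_t\theta=L\theta$,
$$0=\Lambda\nabla^2b-\nabla^2\Lambda b=-(\delta T)(\theta,\theta,b).$$
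So $\delta T=0$, and therefore $T=0$.

Lemma \ref{flat} now provides $X$ and $\lambda$. By \eqref{torsion} and \eqref{dtheta}, the form $\lambda\theta$ is closed on the level sets of $X$. Hence $\lambda\theta=dU-P_idX^i$ for some differential functions $U,P_i$, and
$$\lambda^{m+1}\theta\wedge(d\theta)^m=m!\;dU\wedge dX^1\wedge dP_1\wedge\dots\wedge dX^m\wedge dP_m .$$
The left-hand side is a nonzero multiple of the volume form in the variables $(x,u,u_x)$. So $X,U,P$ depend only on $(t,x,u,u_x)$ and define a transformation \eqref{contact}. By \eqref{cong} its operator is $B$, and Lemma \ref{law} gives $\tilde H=0$.

The $dX^i$ span the same space as the forms $dx^j-p^{ij}\theta_i-q^j\theta$. Thus $X$ is independent of $u_x$ exactly when $p^{ij}=0$, and then so is $U$.

To find $B$, start with $R=H$. If \eqref{crit} holds and $R\ne0$, the symbol of $R$ is $G_2$ times the symbol of some $B'\in\mathcal B$. Divide, replace $R$ by $R-\delta B'$, and repeat. The degree of the quotient is at most two and decreases at each step. So \eqref{crit} holds if and only if $R=0$ is reached within three steps.
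\end{proof}

For $m=1$ the divisions can be done once and for all. Here $\alpha=p\theta_1+q\theta$ and $\beta=q\theta_1+r\theta$. For $n\ge3$, the coefficients of $D^nb$ and $D^{n-1}b$ in $H(\theta,b)=\delta B(\theta,b)$ are
\begin{align*}
d_VF_n&=nF_nD\alpha-(DF_n)\alpha,\\
d_VF_{n-1}&=\tbinom n2F_nD^2\alpha+(n-1)F_{n-1}D\alpha-(DF_{n-1})\alpha+nF_nD\beta .
\end{align*}
The coefficients of $\theta_2$ and $\theta_1$ in the first line, and of $\theta_1$ in the second, give
\begin{equation}\label{pqr}
\begin{split}
p&=\frac{F_{n,2}}{nF_n},\qquad q=\frac{F_{n,1}+pDF_n}{nF_n}-Dp,\\
r&=\frac{F_{n-1,1}+pDF_{n-1}-(n-1)F_{n-1}(q+Dp)}{nF_n}-\frac{n-1}{2}D^2p-nDq .
\end{split}
\end{equation}
The first line also says that $\rho=|F_n|^{-1/n}$, the first canonical density of the symmetry approach \cite{Sok}, satisfies $d_V\rho=-D(\rho\alpha)$. With \eqref{frob} this gives $d(\rho\pi)=(D\rho)\,\pi\wedge\pi=0$. We have proved:

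\begin{thm}\label{explicit}
For $m=1$ and $n\ge3$, equation \eqref{main} is linearizable by a contact transformation if and only if $H=\delta B$ for the operator \eqref{B} with coefficients \eqref{pqr}. A linearizing transformation is then given by the three quadratures
$$dX=|F_n|^{-1/n}(dx-\alpha),\qquad d\ln\lambda\equiv\beta,\quad dU\equiv\lambda\theta\pmod{dX}.$$
\end{thm}

\begin{exa}
The class examined in \cite{BG} is
$$u_t=u_3+3fu_1u_2+gu_1^3+hu_1^2+ku_2+lu_1,$$
with coefficients depending on $u$. Formulas \eqref{pqr} give $p=q=0$, $r=f$. This is the operator of the transformation $w=\int\lambda\,du$, $\lambda=e^{\int f\,du}$, which yields
$$w_t=w_3+kw_2+lw_1+\lambda\bigl[(g-f'-f^2)u_1^3+(h-kf)u_1^2\bigr].$$
So some contact transformation linearizes the equation if and only if $k,l$ are constant, $g=f'+f^2$ and $h=kf$. Up to a Galilean transformation, \eqref{family} therefore exhausts the contact linearizable members of the class.
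\end{exa}

\begin{exa}
For $u_t=u_2^{-3}u_3$ we find $p=-1/u_2$ and $q=r=0$. Then $dX=\pm(u_2dx+\theta_1)=\pm du_1$ and we may take $\lambda$ constant. This is the Legendre transformation, and $X=u_1$, $U=xu_1-u$ gives $\tilde u_t=\tilde u_3$.
\end{exa}

\subsection{Abelian and rank-one symmetry algebras}
From now on $m=1$. The symmetry criterion of \cite{BG} is the case $n=\nu=3$ of the next theorem. The reduction to canonical form follows the method used there.

\begin{thm}\label{symm}
Let $n\ge3$. Put $\nu=n$ if $F_{n,n}=0$, and $\nu=n+1$ otherwise. Suppose that \eqref{main} has a finite-dimensional algebra of point symmetries which is either solvable of rank one and dimension at least $\nu$, or abelian of dimension at least $\nu+1$. Then it is linearizable by a point transformation. None of these bounds can be lowered.
\end{thm}

\begin{proof}
Point transformations preserve the condition $F_{n,n}=0$. A point symmetry has the form $\tau(t)\gen t+\xi\gen x+\eta\gen u$, and $h=\eta-\xi u_1-\tau F$ solves $\Lambda h=0$.

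In an abelian algebra all the $\tau$ are proportional, so the subalgebra $\tau=0$ has dimension at least $\nu\ge3$. If it had rank two, we could assume that it contains $\gen x$ and $\gen u$. All its elements would then be $c_1(t)\gen x+c_2(t)\gen u$, and Lemma \ref{wronski} would make it two-dimensional. So only the solvable rank-one case needs a proof.

If an element had $\tau\ne0$, we could transform it to $\gen t$. All elements would be $\tau(t)\gen t$, and the dimension would be one by Lemma \ref{wronski}. Hence $\tau=0$. Transform an element of a nonzero abelian ideal to $\gen u$. Every element then equals $(c(t,x)u+h(t,x))\gen u$. Repeated brackets with $\gen u$ produce all the fields $c^j\gen u$, so $c$ is constant. After a shift of $u$ there is a basis of fields $h\gen u$, where $h=h(t,x)$ or $h=u$.

In both cases $\Lambda d_Vh=0$, so \eqref{comm} with $B=0$ gives $H(\theta,h)=0$. Thus the vectors $(h,Dh,\dots,D^nh)$ lie in the kernel of the symmetric matrix $(F_{i,j})$. By Lemma \ref{wronski}, $n+1$ of them span $K^{n+1}$, and $n$ of them span a complement to the last coordinate axis. In either case of the definition of $\nu$ we get $H=0$.

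For sharpness, $u_t=u_n^2$ admits $\gen t$ and $x^j\gen u$ with $j<n$, and $u_t=u_n+u_{n-1}^2$ admits $\gen t$ and $x^j\gen u$ with $j<n-1$. For both equations \eqref{pqr} gives $B=0$, although $H\ne0$.
\end{proof}

\section{Conservation laws}\label{laws}
Conservation laws, modulo trivial ones, correspond bijectively to their characteristics $\gamma$, the variational derivatives of the densities. These are the solutions of
\begin{equation}\label{char}
D_t\gamma+L^\dagger\gamma=0,\qquad \gamma_*=\gamma_*^\dagger,
\end{equation}
where $\gamma_*=\sum\gamma_{u_j}D^j$ and $\dagger$ is the formal adjoint \cite{Olv,PSer}. The \emph{order} of a conservation law will mean that of $\gamma$, so order zero means $\gamma=\gamma(t,x,u)$. A point transformation divides all characteristics by its Jacobian $X_xU_u-X_uU_x$. A linear equation has infinitely many independent characteristics $\gamma(t,x)$ on a common domain, by the linear Cauchy--Kovalevskaya theorem with polynomial data on a line $x=\mathrm{const}$.

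Let $\Gamma=(\gamma^1,\dots,\gamma^N)\in K^N$ be a vector of independent characteristics. For a bilinear operator $T=\sum T_{ij}D^ia\,D^jb$ put $T_\Gamma=\sum(-D)^i\circ\Gamma T_{ij}D^j$. This operator is characterized by $aT_\Gamma b\equiv\Gamma T(a,b)$ modulo total derivatives. Applying $d_V$ to the first equation \eqref{char} gives
\begin{equation}\label{basic}
D_t(\Gamma_*)+\Gamma_*L+L^\dagger\Gamma_*+H_\Gamma=0 .
\end{equation}
The coefficient of $D^l$ in $H_\Gamma$ is
\begin{equation}\label{coef}
\sum_{j\le l\le i+j}(-1)^i\binom{i}{l-j}D^{i+j-l}(F_{i,j}\Gamma).
\end{equation}

\subsection{Sharp bounds for the number of conservation laws}
Let $W_s$ be the $K$-span of $\Gamma,D\Gamma,\dots,D^s\Gamma$, and $W_{-1}=0$. By Lemma \ref{wronski}, $\dim W_s=\min(s+1,N)$. In particular, \emph{no proper subspace of $K^N$ containing $\Gamma$ is $D$-invariant}.

\begin{lemma}\label{osc}
Let $\Gamma_*\ne0$ have order $k$, and suppose that $A=\Gamma_{u_k}$ lies in $W_s\setminus W_{s-1}$. Then $N\le s+1$, unless $(k,s)$ is $(0,0)$, $(0,1)$ or $(2,0)$.
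\end{lemma}
\begin{proof}
Self-adjointness shows that $k$ is even and, for $k\ge2$, that $\Gamma_{u_{k-1}}=\frac k2DA$. Differentiating this relation by $u_{k+1}$ gives $A_{u_k}=0$. Differentiating it by $u_k$ then gives $A_{u_{k-1}}=\frac k2A_{u_{k-1}}$, so $A_{u_{k-1}}=0$ if $k\ge4$.

Outside the three exceptional cases, $\partial=\gen{u_{k+s-1}}$ therefore annihilates $A$. It also annihilates $D^i\Gamma$ for $i<s-1$, and it maps $D^{s-1}\Gamma$ to $A$ if $s\ge1$. So it preserves $W_s=W_{s-1}+KA$. Hence $\partial D^s\Gamma=(s+\frac k2)DA$ lies in $W_s$. It follows that $W_s$ is $D$-invariant, and $W_s=K^N$.
\end{proof}

\begin{lemma}\label{curve}
If $\Gamma$ has order zero, $\Gamma_u\in W_1$ and $N\ge n+1$, then the equation is linearizable by a point transformation.
\end{lemma}
\begin{proof}
Write $\Gamma_u=r\Gamma-D(q\Gamma)$. Then $\Gamma_*=B_\Gamma$ for the operator \eqref{B} with $p=0$. Integration by parts and $D_t\Gamma=-L^\dagger\Gamma$ give
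$$D_t(B_\Gamma)+B_\Gamma L+L^\dagger B_\Gamma=-(\delta B)_\Gamma.$$
So \eqref{basic} says that $R_\Gamma=0$, where $R=H-\delta B$. The terms with $D^{n+1}a$ cancel in $\delta B$, hence $R(a,b)=\sum_{i\le n}D^ia\,R_ib$ with $R_i\in K[D]$. Thus $\sum_{i\le n}(-D)^i(\Gamma R_ib)=0$ for all $b$. Since $\Gamma,\dots,D^n\Gamma$ are independent, $R_n,\dots,R_0$ vanish in turn. Theorem \ref{test} now applies.
\end{proof}

\begin{thm}\label{odd}
An equation of odd order $n\ge3$ is linearizable by a point transformation if and only if it has $n+3$ independent conservation laws of order zero. The number $n+3$ cannot be lowered.
\end{thm}

\begin{proof}
Necessity is clear, and sharpness is shown in Example \ref{exp}. Suppose that $\Gamma=\Gamma(t,x,u)$ has $N=n+3$ components and that no point transformation linearizes the equation. Put $A=\Gamma_u$ and $V_s=W_s+KA$. By Lemmas \ref{osc} and \ref{curve}, in every system of point coordinates
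\begin{equation}\label{indep}
A\notin W_{n+1},\qquad\text{so that}\qquad \dim V_s=s+2\quad(s\le n+1).
\end{equation}

As $n$ is odd, the first three terms of \eqref{basic} add up to an operator of order at most $n-1$. By \eqref{coef}, the coefficient of $D^{2n}$ gives $F_{n,n}=0$. The coefficient of $D^{2n-2}$ then gives $F_{n,n-1}D\Gamma\in W_0$, so $F_{n,n-1}=0$. The coefficient of $D^{n-1}$ now yields
\begin{equation}\label{DA}
nF_nDA-(2F_{n-1}-nDF_n)A\in W_{n-1}.
\end{equation}

\emph{Step 1: $DA\in V_2$.} Otherwise $DA\equiv cD^s\Gamma \pmod{V_{s-1}}$ with $c\ne0$ and $3\le s\le n-1$. We use the formula $\gen{u_j}D^i\Gamma=\binom ijD^{i-j}A$.

If $s\ge4$, then $\gen{u_{s-2}}$ annihilates $DA$ and preserves $V_s=V_{s-1}+K\,DA$. Applying it to $D^s\Gamma$ gives $D^2A\in V_s$. So $V_s$ is $D$-invariant, which is impossible.

If $s=3$, then $n\ge5$. For $i\ge2$ we have $\gen{u_1}D^i\Gamma\equiv icD^{i+1}\Gamma\pmod{V_i}$. Hence $0=\gen{u_1}^2DA\equiv12c^3D^5\Gamma\pmod{V_4}$, contrary to \eqref{indep}.

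\emph{Step 2: a normal form for $\Gamma$.} This is the classical argument which identifies a surface in projective space as a cone or a tangent developable. We have $V_1=\langle\Gamma,\Gamma_x,\Gamma_u\rangle$. By Step 1, $V_2$ is invariant under $\gen{u_1}$. It contains $DA=\Gamma_{xu}+u_1\Gamma_{uu}$ and $D^2\Gamma$, and hence $\Gamma_{uu},\Gamma_{xu},\Gamma_{xx}$. So
$$\Gamma_{ij}\equiv g_{ij}E\pmod{V_1},\qquad i,j\in\{x,u\},$$
where $E\notin V_1$ and $g\neq0$ depend on $(t,x,u)$. Cross differentiation gives $g_{ix}E_u\equiv g_{iu}E_x\pmod{V_2}$. If $\det g\ne0$, then $E_x,E_u\in V_2$ and $V_2$ is $D$-invariant. Therefore $g$ has rank one.

The null direction of $g$ does not depend on the coordinates or on a scalar factor in $\Gamma$. After a point transformation it is $\gen u$. Then $\Gamma_{xu},\Gamma_{uu}\in V_1$ and $\Gamma_{xx}\notin V_1$. Write $\Gamma_{uu}=c_0\Gamma+c_1\Gamma_u+c_2\Gamma_x$. Since $\Gamma_{uux}=\gen u\Gamma_{xu}\in V_1$, we get $c_2=0$. So the plane $\Pi=\langle\Gamma,\Gamma_u\rangle$ has a basis $h(t,x)$, $e(t,x)$.

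The map $\Pi\to V_1/\Pi$ induced by $\gen x$ has rank one, so we may choose $e$ with $e_x\in\Pi$. By rescaling $e$ or redefining $h$ we arrange that $e_x=0$ or $e_x=h$. Finally, if $\Gamma=f_1h+f_2e$, we take $\int f_1du$ as the new dependent variable. This gives
$$\Gamma=h+f(t,x,u)\,e,\qquad A=f_ue\ne0 .$$

\emph{Step 3: the contradiction.} Write $L^\dagger=\sum l_iD^i$ and denote $x$-derivatives of $h$ and $e$ by upper indices. There are two cases.

I.) $e_x=0$. By \eqref{indep}, the vectors $e,h,\dots,h^{(n+1)}$ are independent. Equation \eqref{char} gives
$$h_t+fe_t+\sum_{i\le n} l_ih^{(i)}\equiv0\pmod e.$$
Differentiating by $u$ shows that $e_t\equiv\sum_{i\le n}c_ih^{(i)}$ for some $c_i$. Apply $D$ and use $De_t=0$. By independence, $c_n,\dots,c_0$ vanish in turn. Hence $h_t+\sum l_ih^{(i)}\equiv0$, and all $l_i$ depend only on $(t,x)$. The equation is linear, contrary to our assumption.

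II.) $e_x=h$. By \eqref{indep}, the vectors $e,\dots,e^{(n+2)}$ are independent. Equation \eqref{char} reads
\begin{equation}\label{tangent}
e_{tx}+fe_t+(D_tf)e+L^\dagger(e_x+fe)=0 .
\end{equation}
Differentiating by $u$ shows that $e_t=\sum_{i\le n+1}c_i(t,x)e^{(i)}$. The coefficients of $e^{(n+2)}$, $e^{(n+1)}$ and $e^{(n)}$ in \eqref{tangent} give
$$c_{n+1}=0,\qquad l_n=-c_n,\qquad l_{n-1}=-c_{n-1}-\gen xc_n .$$
So $F_n$ and $F_{n-1}$ depend only on $(t,x)$. Next, $DA=(Df_u/f_u-f)A+f_u\Gamma$. By \eqref{DA} and \eqref{indep}, the function $Df_u/f_u-f$ depends only on $(t,x)$. Its coefficient of $u_1$ gives $f_{uu}=0$, and then its $u$-derivative gives $f_u=0$. This contradicts $A\ne0$.
\end{proof}

\begin{exa}\label{exp}
For odd $n$, consider $u_t=D^ne^u$. Here $L^\dagger=-e^uD^n$, and substitution in \eqref{char} shows that the $n+2$ functions
$$1,\ x,\ \dots,\ x^{n-1},\qquad e^u,\qquad x^n+n!\,te^u$$
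are characteristics. Formulas \eqref{pqr} give $\alpha=0$, whereas $d_VF_n\ne0$. So not even a contact transformation linearizes the equation. For third order equations the exact maximum is thus five, one more than for the Harry Dym equation \cite{PSer}.
\end{exa}

For even $n$ the same lemmas cover conservation laws of all orders. The case $n=2$ is due to \cite{BrG,PSam}; see also the comment on \cite{PB} in the Introduction.

\begin{thm}\label{even}
An equation of even order $n$ with $n+1$ independent conservation laws is linearizable by a contact transformation.
\end{thm}
\begin{proof}
Let $N=n+1$. If $\Gamma_*=0$, Lemma \ref{curve} applies. Otherwise take $k,A,s$ as in Lemma \ref{osc}. The coefficient of $D^{n+k}$ in \eqref{basic} gives $k\le n$ and $2F_nA\in W_{n-k}$. If $k=0$, the coefficient of $D^{2n}$ gives $F_{n,n}=0$, and \eqref{coef} improves this to $A\in W_{n-1}$. So $s<n$ in all cases, and $(k,s)$ is exceptional. If $k=0$, Lemma \ref{curve} finishes the proof.

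Let $(k,s)=(2,0)$. By \cite[Theorem 1]{PSer}, a nontrivial conservation law with a characteristic of order at most two can be brought to characteristic $1$ by a contact transformation. Make $\gamma^1=1$ and repeat the argument. The case $(2,0)$ cannot recur, since the first component of $A$ is now zero and that of $\Gamma$ is not.
\end{proof}

\begin{exa}
Let $n$ be even and $u_t=u_n+D^j(u^2)$, $0\le j\le n$. Then $H_\gamma$ is multiplication by $2(-D)^j\gamma$. So \eqref{basic} and \eqref{char} reduce to $\gamma_*=0$, $D^j\gamma=0$, $\gamma_t=0$, and there are exactly $j$ independent conservation laws. The possible dimensions for even $n$ are therefore $0,1,\dots,n$ and $\infty$.
\end{exa}

\subsection{Infinite families of bounded order}
We say that a \emph{differential substitution} $y=X$, $v=w$ maps \eqref{main} into a linear equation if $X,w$ are differential functions with $DX\ne0$, $dX\wedge dw\ne0$ and, in the notation \eqref{tilde},
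\begin{equation}\label{subst}
\tilde D_tw=\sum_{i=0}^n c_i(t,X)\tilde D^iw+c(t,X),\qquad c_n\neq0 .
\end{equation}
The substitution need not be invertible. A star will denote the formal adjoint for which $\tilde D^*=-\tilde D$ and $\tilde D_t^*=-\tilde D_t$, that is, $Z^*=(DX)^{-1}Z^\dagger\circ(DX)$. For $\phi=\phi(t,X)$ we have $d_V(\phi DX)=D(\phi\,d_VX)$. Hence, for a function or vertical form $\psi$,
\begin{equation}\label{parts}
d_V\bigl(\phi\,(DX)\,\psi\bigr)\equiv\phi\,(DX)\,(d\psi-dX\wedge\tilde D\psi)\pmod{\operatorname{Im}D}.
\end{equation}

\begin{thm}\label{infinite}
An equation of order $n\ge2$ has infinitely many independent conservation laws of bounded order, defined on a common domain, if and only if a differential substitution maps it into a linear equation.
\end{thm}

\begin{proof}
Suppose that \eqref{subst} holds, and write $\tilde d_Vw=Q^*\theta$ with $0\ne Q\in K[D]$. Each solution $\phi$ of the adjoint of the homogeneous linear equation gives the conserved density $\phi(t,X)\,wDX$. By \eqref{parts} its characteristic is $(DX)Q\phi$, whose order is bounded. By Lemma \ref{wronski}, $Q$ annihilates only a finite-dimensional space of such $\phi$. This proves sufficiency.

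For the converse, Theorem \ref{even} allows us to assume that $n$ is odd. Let $\Gamma\in K^{\mathbb N}$ be an infinite sequence of independent characteristics of order at most $k$. Let $M$ be the $K[D]$-module generated by $\Gamma,\Gamma_{u_0},\dots,\Gamma_{u_k}$. It is $D_t$-invariant by \eqref{char} and \eqref{basic}. By Lemma \ref{wronski}, no nonzero operator annihilates $\Gamma$.

\emph{Step 1: $M$ has rank one.} Let $M_0$ consist of those $z\in M$ with $Zz\in K[D]\Gamma$ for some $Z\ne0$. This is a submodule, and $M/M_0$ is torsion-free. It is $D_t$-invariant, since $ZD_tz=D_t(Zz)-(D_tZ)z$. Suppose that $j$ is the largest index with $\Gamma_{u_j}\notin M_0$. Reduce \eqref{basic} modulo $M_0$ and take the coefficient of $D^{n+j-1}$. The terms with $\Gamma_{u_{j-1}}$ cancel because $n$ is odd, leaving $(nF_nD+c)\Gamma_{u_j}\in M_0$ for some $c\in K$. This is a contradiction, so $M=M_0$.

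\emph{Step 2: $M$ is invariant under all $\gen{u_j}$.} Put $S(a,b)=\sum\Gamma_{u_iu_j}D^ia\,D^jb$. The second Fr\'echet derivative of $D_t\Gamma+L^\dagger\Gamma=0$ is
$$(D_tS)(a,b)+S(La,b)+S(a,Lb)+L^\dagger S(a,b)\equiv0\pmod M .$$
As $n$ is odd, the symbol of $S$ modulo $M$ is annihilated by $G_2\ne0$. Hence all $\Gamma_{u_iu_j}$ lie in $M$. The claim follows from $[\gen{u},D]=0$ and $[\gen{u_j},D]=\gen{u_{j-1}}$ for $j\ge1$.

\emph{Step 3: construction of $X$.} The torsion submodule of $M$ is invariant under $D_t$ and, by induction on $j$, under $\gen{u_j}$. To see this, differentiate a relation $Zz=0$. So these derivations act on the quotient of $M$ by its torsion. The ring $K[D]$ is a left and right principal ideal domain, and finitely generated torsion-free modules over such a ring are free \cite{Jac}. The quotient is therefore free with one generator $h$.

Write $d_Vh=-\omega h$, where $\omega=\sum_{i\le s}\alpha_iD^i$ has vertical one-forms as coefficients. From $d_V^2h=0$ and the freeness of $h$ we get $(d_V+\omega)^2=0$. If $s\ge2$, the coefficient of $D^{2s-1}$ in this identity is $s\,\alpha_s\wedge D\alpha_s$. But $D$ raises the largest index $i$ for which $\theta_i$ occurs in a nonzero vertical form, so $\alpha_s=0$. Thus $\omega=\alpha D+\beta$, and Lemma \ref{flat} provides $X$ and $\lambda$.

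Extend scalars to the differential functions on the domain of $X$ and $\lambda$, and replace $h$ by $\lambda h$. Then
\begin{equation}\label{h}
\tilde d_Vh=0,\qquad \tilde D_th=-Ph,\qquad \Gamma=(DX)Qh,
\end{equation}
where $P$ and $Q\ne0$ are polynomials in $\tilde D$. Applying $\tilde d_V$ to the second relation shows that the coefficients of $P$ depend only on $(t,X)$.

\emph{Step 4: construction of $w$.} Put $\vartheta=Q^*\theta\ne0$. Since $h$ is free, substituting \eqref{h} in \eqref{char} gives identities between operators. The first is
$$(D_t+L^\dagger)\circ(DX)Q=(DX)Q\circ(\tilde D_t+P).$$
Its adjoint is $Q^*\Lambda=(\tilde D_t-P^*)Q^*$. Hence $P$ has order $n$, and
\begin{equation}\label{vartheta}
\tilde D_t\vartheta=P^*\vartheta .
\end{equation}

The second condition in \eqref{char} uses only $\tilde d_Vh=0$. So $\gamma=(DX)Q\phi$ has $\gamma_*=\gamma_*^\dagger$ for every $\phi(t,X)$. This implies $d_V(\gamma\theta)=\gamma_*\theta\wedge\theta\in\operatorname{Im}D$. Also $\gamma\theta\equiv\phi(DX)\vartheta$ modulo $\operatorname{Im}D$. By \eqref{parts}, the vertical two-form $\Xi=d\vartheta-dX\wedge\tilde D\vartheta$ satisfies $\phi\,\Xi\in\operatorname{Im}\tilde D$ for all $\phi$. Taking $\phi=1,X,X^2,\dots$ and integrating by parts, we find $\Xi\in\operatorname{Im}\tilde D^j$ for every $j$. Since $\tilde D$ raises the largest index of the $\theta_i$, it follows that $\Xi=0$.

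Thus $\vartheta$ is closed on the level sets of $X$. So $\vartheta=\tilde d_Vw$ for some $w$, and $dX\wedge dw=dX\wedge\vartheta\ne0$. By \eqref{vartheta}, $\tilde d_V(\tilde D_tw-P^*w)=0$, which is \eqref{subst}.
\end{proof}

\begin{exa}
For odd $n\ge3$ let
$$u_t=\sum_{i=0}^{n-1}(-1)^iD^iw\,D^{n-1-i}w,\qquad w=\sqrt{u_1}.$$
For $n=3$ this is the equation $u_t=u_3-\frac34u_2^2/u_1$ discussed in \cite{BG}. Since $DF=2wD^nw$, we have $w_t=w_n$. So $\phi\sqrt{u_1}$ is a conserved density whenever $\phi_t=\gen x^n\phi$, which gives infinitely many conservation laws of order two.

On the other hand $F_n=1$, so \eqref{pqr} gives $p=q=0$ and $\delta B$ has total order at most $n$. But $F_{n-1,2}=-n/(2u_1)\ne0$, so $H\neq\delta B$ and no contact transformation linearizes the equation. For every odd $n$, therefore, the restriction to order zero in Theorem \ref{odd} is necessary, and the substitution in Theorem \ref{infinite} cannot always be chosen to be a contact transformation.
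\end{exa}

\end{document}
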